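\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mC}{\mathbb C}
\newcommand{\mF}{\mathbb F}
\newcommand{\mK}{\mathbb K}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariant projective bases]{Invariant projective bases for representations of division algebras over local fields of any characteristic}
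\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra over a non-archimedean local field $F$ of any characteristic. We construct, by local means, a commutative algebra of functions on $D^\times$ whose eigenspaces split every irreducible complex representation of $D^\times$ into lines. The algebra is invariant under all automorphisms of $D$ preserving a maximal unramified subfield, so its conjugacy class is invariant under all automorphisms of $F$. Kazhdan obtained a splitting into lines for $F=\mF_q((t))$ and asked whether his algebra is invariant under the automorphisms of $F$. We show that it is not.
\end{abstract}

\maketitle

Let $F$ be a non-archimedean local field with residue field $k=\mF_q$ of characteristic $p$, and let $D$ be a central division $F$-algebra of dimension $n^2>1$. We write $\mcO$ for the maximal order of $D$, $\fp$ for its maximal ideal, $\ell:=\mcO/\fp=\mF_{q^n}$, $G:=D^\times$ and $U:=\mcO^\times$. Representations of $G$ and $U$ are smooth and complex. A \emph{projective basis} of a vector space is a decomposition into a direct sum of lines.

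Our main result is Theorem \ref{main}. It gives the conclusion of \cite[Theorem 0.3]{K2} for every $F$, by means of a new algebra which does not depend on a uniformizer. Theorem \ref{neg} shows that the bases of \cite{K2} do depend on the uniformizer, and Theorem \ref{sharp} decides, for odd $p$, when still more invariance is possible.

Let $E\subset D$ be an unramified extension of $F$ of degree $n$. It is unique up to conjugation. Let $\mu\cong\ell^\times$ be the group of roots of unity of order prime to $p$ in $E$. There are a generator $\Pi$ of $\fp$ and a generator $\sigma$ of $\Gal(E/F)$ such that $\Pi^n$ is a uniformizer of $F$ and
$$\Pi x=\sigma(x)\Pi\quad(x\in E),\qquad \mcO=\bigoplus_{j=0}^{n-1}\mcO_E\Pi^j;$$
see \cite[\S14]{R}.

Fix $m\ge1$ and put $R=R_m:=\mcO/\fp^m$ and $H:=R^\times$. Subsets of $\mcO$ and their images in $R$ are denoted by the same letters. The ring $R$ is generated by $\mu$ and $\Pi$. Let $A$ be the group of all ring automorphisms of $R$ which preserve $\mu$. For $0\le j<n$ the summand $\mcO_E\Pi^j$ consists of those $x\in R$ for which $x\zeta=\sigma^j(\zeta)x$ for all $\zeta\in\mu$. So it is preserved by $A$.

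Let $\mK\subset\mC$ be the field generated by $\sqrt{-1}$ and all totally real algebraic numbers. It contains all roots of unity, so it splits every finite group, and complex conjugation is central in $\Gal(\mK/\mQ)$. We define
$$X:=\Hom(H,\mK^\times),\qquad \Sigma:=X\rtimes\bigl(A\times\Gal(\mK/\mQ)\bigr).$$
The profinite group $\Sigma$ acts on the ring $\mK[H]$: the group $A$ acts on $H$, the Galois group acts on coefficients, and $\lambda\in X$ sends $h$ to $\lambda(h)h$. This action commutes with the involution $(\sum c_hh)^*:=\sum\bar c_hh^{-1}$.

A \emph{projection} is a non-zero self-adjoint idempotent. The unit of a $*$-subalgebra $Q\subset\mK[H]$ is allowed to differ from $1$. A \emph{frame} of $Q$ is a set of mutually orthogonal projections $e\in Q$ which add up to the unit of $Q$ and satisfy $eQe=\mK e$. The main work is to prove the following statement.

\begin{proposition}\label{key}
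The algebra $\mK[H]$ has a $\Sigma$-stable frame whose elements commute with $\mcO_E^\times$.
\end{proposition}

We shall use two observations repeatedly.

(A) \emph{A commutative $*$-subalgebra of $\mK[H]$ has a unique frame.} Indeed, it is spanned by self-adjoint elements. The Galois conjugates of such an element are again self-adjoint, so it is semisimple with totally real eigenvalues, and its spectral projections are defined over $\mK$.

(B) \emph{Suppose that $\Delta\subset\Sigma$ preserves $Q$ and permutes a set of mutually orthogonal projections $e\in Q$ adding up to the unit. If each $eQe$ has a frame stable under the stabilizer $\Delta_e$, then $Q$ has a $\Delta$-stable frame.} To see this, take such a frame for one $e$ in each orbit and translate it by $\Delta$.

We call a $*$-subalgebra $Q$ a \emph{twisted algebra} of a $k$-vector space $W$ if it has a grading $Q=\bigoplus_{w\in W}\mK v_w$ such that each $v_w$ is invertible in $Q$, $v_w^*\in\mK v_{-w}$, and $v_w$ commutes with $v_{cw}$ for all $c\in k$. In this case
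$$v_wv_{w'}=\omega(w,w')v_{w'}v_w$$
for an alternating bicharacter $\omega$, and every $k$-line in $W$ is isotropic. Expanding $\omega(w+w',c(w+w'))=1$ we find
\begin{equation}\label{bal}
\omega(cw,w')=\omega(w,cw').
\end{equation}
So the orthogonal complement of a $k$-subspace is a $k$-subspace.

Let $J'\subset J$ be $\mcO_F$-submodules of $\fp\subset R$ such that $J^2+\fp_FJ\subset J'$. Then $N:=1+J$ is a group, $N':=1+J'$ is a normal subgroup, and $N/N'$ is the $k$-vector space $L:=J/J'$. The centralizer $Z$ of $N'$ in $\mK[N]$ is graded by $L$. For an irreducible representation $\rho$ of $N'$ we denote by $e_\rho\in\mK[N']$ its central idempotent and by $S_\rho\subset L$ the stabilizer of its isomorphism class. Note that $e_\rho$ is central in $Z$.

\begin{lemma}\label{count}
The group $S_\rho$ is a $k$-subspace of $L$, and $e_\rho Z$ is a twisted algebra of $S_\rho$.
\end{lemma}

\begin{proof}
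Let $g\in N$ lie over $s\in L$, and let $x\in e_\rho\mK[N']=\End(\rho)$. Then $xg\in Z$ if and only if $\rho(h)x=x\rho(ghg^{-1})$ for all $h\in N'$. By Schur's lemma the part of $e_\rho Z$ of degree $s$ vanishes for $s\notin S_\rho$, and is spanned by an invertible element $v_s=xg$ for $s\in S_\rho$. Clearly $v_s^*\in\mK v_{-s}$. Let $\omega_\rho$ be the commutator pairing of the $v_s$. Since $x$ commutes with $Z$, the conjugations by $g$ and by $v_s$ agree on $e_\rho Z$.

Let $M(s,s')$ be the number of commuting pairs in $N\times N$ lying over $(s,s')$. The trace of $\Ad(g)$ on the span of the coset $s'$ is the number of elements of this coset commuting with $g$. The average of these traces over all $g$ in the coset $s$ is the trace of $\Ad(g)$ on the part of $Z$ of degree $s'$. As $\Ad(g)$ permutes the $e_\rho$, we get
$$M(s,s')=|N'|\sum_{\rho:\ s,s'\in S_\rho}\omega_\rho(s,s').$$
For $c\in\mcO_F$ the map $(1+x,1+y)\mapsto(1+x,1+y+cx)$ permutes the commuting pairs. Hence $M(s,cs)=M(s,0)$, that is,
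$$\sum_{\rho:\ s,cs\in S_\rho}\omega_\rho(s,cs)=\#\{\rho\mid s\in S_\rho\}.$$
The terms on the left are roots of unity. So $s\in S_\rho$ forces both $cs\in S_\rho$ and $\omega_\rho(s,cs)=1$.
\end{proof}

We turn to the structure of $\Sigma$. Put $\gr^i:=\fp^i/\fp^{i+1}$, and for $j\ge0$ let $A_j\subset A$ be the kernel of the action on $R/\fp^{nj+1}$. An element $a\in A_0$ fixes $\mu$ pointwise, and it lies in $A_j$ if and only if $a(\Pi)\in(1+\fp_E^j)\Pi$. So $A/A_0\subset\Aut(\ell)$ and $A_0/A_1\subset\ell^\times$ are cyclic, and $A_1$ acts trivially on each $\gr^i$. Let $I\subset A_1$ be the group of conjugations by $1+\fp_E$, and let $P:=X\rtimes A_1$. Both $I$ and $P$ are normal in $\Sigma$.

The group $\Sigma$ acts on $k\subset\ell$ through $A$. For a subgroup $\Delta\subset\Sigma$, a \emph{$\Delta$-space} is a finite-dimensional $k$-vector space with a semilinear action of $\Delta$.

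\begin{lemma}\label{line}
Let $I\subset\Delta\subset\Sigma$ and let $W$ be a $\Delta$-space with no $\Delta$-stable line. Then every $\Delta$-equivariant homomorphism $\tau:(\Delta\cap P)/I\to W$ is zero.
\end{lemma}

\begin{proof}
We first show that $P/I$ has a $\Sigma$-stable filtration in which each quotient either has order prime to $p$ or is a subquotient, as an $\mF_p[\Sigma]$-module, of a one-dimensional $\Sigma$-space.

For $0<nj<m$ let $\Lambda_j$ be the quotient of $\gr^{nj}=\fp_E^j/\fp_E^{j+1}$ by the span of the elements $uv-vu$ with $u\in\gr^1$ and $v\in\gr^{nj-1}$. For $u=x\Pi$ and $v=y\Pi^{-1}$, where $x\in\mcO_E$ and $y\in\fp_E^j$, we have $uv-vu=(\sigma-1)(y\sigma^{-1}(x))$. So $\Lambda_j=\gr^{nj}/(\sigma-1)\gr^{nj}$ is a one-dimensional $\Sigma$-space, and so is $\Hom(\Lambda_j,\mK^\times)$.

Let $X_i\subset X$ consist of the characters trivial on $1+\fp^{i+1}$. The order of $X_0$ is prime to $p$. For $0<i<m$, restriction embeds $X_i/X_{i-1}$ in the character group of $\gr^i$. Characters of $H$ kill commutators. If $n\nmid i$, the commutators with $\mu$ fill $\gr^i$, and $X_i=X_{i-1}$. If $i=nj$, the commutator of $1+u$ and $1+v$ has image $uv-vu$, and so $X_i/X_{i-1}\subset\Hom(\Lambda_j,\mK^\times)$.

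We have $A_j=1$ for $nj+1\ge m$. For the remaining $j\ge1$ and $a\in A_j$, write $a(\Pi)=(1+x_a)\Pi$ with $x_a\in\fp_E^j$. Then
$$a(y)\equiv(1+x_a)y\pmod{\fp^{nj+2}}\qquad\text{for all }y\in\mcO_E\Pi.$$
It follows that $a\mapsto x_a$ is an $A$-equivariant embedding of groups $A_j/A_{j+1}\to\gr^{nj}$. It sends the conjugation by $1+y$, $y\in\fp_E^j$, to $y-\sigma(y)$. So $A_jI/A_{j+1}I$ is a subquotient of $\Lambda_j$. The groups $X_iI$ and $XA_jI$ give the required filtration.

Suppose that $\tau\ne0$. Intersect the filtration with $\Delta$, and let $T\subset W$ be the image of the smallest term on which $\tau$ is not zero. Then the $\mF_p[\Delta]$-module $T$ is a subquotient of a one-dimensional $\Delta$-space $\Lambda$. Hence the non-zero $\Delta$-space $kT\subset W$ is a subquotient of $k\otimes_{\mF_p}\Lambda$, where $k$ acts on the first factor and $\Delta$ acts on both. But
$$k\otimes_{\mF_p}\Lambda=\bigoplus_{\phi\in\Aut(k)}\{z\mid(1\otimes c)z=(\phi(c)\otimes1)z\text{ for all }c\in k\}.$$
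The summands are lines, and they are $\Delta$-stable because $\Aut(k)$ is commutative. So $kT$ is a sum of $\Delta$-stable lines, a contradiction.
\end{proof}

\begin{lemma}\label{tame}
Let $\Delta\subset\Sigma$ be an open subgroup and $Q\subset\mK[H]$ a $\Delta$-stable $*$-subalgebra isomorphic to a matrix algebra over $\mK$. If $\Delta\cap P$ acts trivially on $Q$, then $Q$ has a $\Delta$-stable frame.
\end{lemma}

\begin{proof}
We may assume that $\dim Q>1$. By (A), (B) and induction on $\dim Q$, it suffices to find a commutative $\Delta$-stable $*$-subalgebra of $Q$ which strictly contains the scalars.

The groups $\Delta\cap XA_1\subset\Delta\cap XA_0\subset\Delta\cap XA$ are normal in $\Delta$, have cyclic successive quotients and act $\mK$-linearly. Suppose that one of them acts non-trivially. The smallest such group has cyclic image in $\Aut(Q)$, generated by $\Ad(u)$ for a non-scalar $u\in Q^\times$. For $\delta\in\Delta$ the automorphism $\Ad(\delta u)$ is a power of $\Ad(u)$, so $\delta u\in\mK[u]$. Since $\Ad(u)$ commutes with $*$, the element $u^*u$ is a scalar, so $u^*\in\mK[u]$. Thus $\mK[u]$ is the required subalgebra.

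Otherwise $\Delta$ acts through an open subgroup of $\Gal(\mK/\mQ)$, and by Galois descent $Q^\Delta$ spans $Q$. Take a non-scalar $x\in Q^\Delta$. One of the elements $x\pm x^*$ is not a scalar, and it generates the required subalgebra.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $1\le i\le m$ put $J_i:=\fp_E+\fp^i$ and $H_i:=1+J_i$, and put $H_0:=H$. For $i<m$ let $Z_i$ be the centralizer of $H_{i+1}$ in $\mK[H_i]$, and let $Z_m:=\mK[H_m]$. These $*$-algebras are $\Sigma$-stable and commute with each other. For $i<m$ we have
\begin{equation}\label{mult}
Z_i=\prod_{\rho,\pi}\End\bigl(\Hom_{H_{i+1}}(\rho,\pi)\bigr),
\end{equation}
where $\rho$ and $\pi$ run through the irreducible representations of $H_{i+1}$ and $H_i$.

\smallskip
\emph{Step 1. Each $Z_i$ has a $\Sigma$-stable frame.} The group $H_m=1+\fp_E$ is commutative. Since $H_0/H_1$ is cyclic, the restrictions of irreducible representations from $H_0$ to $H_1$ are multiplicity free. So $Z_0$ and $Z_m$ are commutative, and (A) applies.

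Let $0<i<m$. Then $J_i^2+\fp_FJ_i\subset J_{i+1}$, and the $\Sigma$-space $L:=J_i/J_{i+1}$ is a quotient of $\gr^i$. The group $P$ acts trivially on $L$. The group $I$ acts trivially on $Z_i$, because $1+\fp_E\subset H_{i+1}$. By Lemma \ref{count} and (B), applied to the $e_\rho$, it is enough to prove the following claim.

\smallskip
\emph{Let $\Delta\supset I$ be an open subgroup of $\Sigma$ fixing a projection $e\in Z_i$. Suppose that $Q=eZ_ie$ is a twisted algebra of a subquotient $W$ of the $\Delta$-space $L$, and that $\delta(v_w)\in\mK v_{\delta w}$ for $\delta\in\Delta$. Then $Q$ has a $\Delta$-stable frame.}
\smallskip

We use induction on $\dim W$, the case $W=0$ being trivial. Suppose first that $W$ has a non-zero $\Delta$-stable isotropic $k$-subspace $Y$. Then $C:=\bigoplus_{y\in Y}\mK v_y$ is a commutative $\Delta$-stable $*$-algebra. Let $e'$ belong to its frame. Each $v_y$, $y\in Y$, multiplies $e'$ by a scalar, so conjugation by $v_y$ fixes $e'v_we'$. It also multiplies this element by $\omega(y,w)$. Hence $e'v_we'=0$ for $w\notin Y^\perp$. For $w\in Y^\perp$ the element $v_w$ commutes with $e'$, and the line $\mK e'v_w$ depends only on $w+Y$. Therefore $e'Qe'$ is a twisted algebra of $Y^\perp/Y$. The induction hypothesis applies to $(\Delta_{e'},e')$, and (B) gives the claim.

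Suppose now that there is no such $Y$. Then $W^\perp=0$, and $W$ has no $\Delta$-stable line. The center of $Q$ consists of scalars, so by \eqref{mult} $Q$ is a matrix algebra. An element $x\in\Delta\cap P$ acts $\mK$-linearly on $Q$ and preserves each $\mK v_w$, so it acts by a character of $W$. As $\omega$ is non-degenerate, $x$ acts as $\Ad(v_{\tau(x)})$ for a unique $\tau(x)\in W$. The map $\tau$ is a $\Delta$-equivariant homomorphism trivial on $I$. It vanishes by Lemma \ref{line}, and Lemma \ref{tame} gives the claim.

\smallskip
\emph{Step 2.} Take a $\Sigma$-stable frame in each $Z_i$, and consider the non-zero products $e_ie_{i+1}\cdots e_m$ with $e_j$ in the frame of $Z_j$. By \eqref{mult} and descending induction on $i$, they form a frame of $\mK[H_i]$. For $i=0$ we get a $\Sigma$-stable frame of $\mK[H]$ whose elements commute with $1+\fp_E$.

Conjugation by $\mu$ permutes this frame, since it acts through $A$. For a $\mu$-orbit $O$ let $e_O$ be the sum of its elements. This projection is non-zero in just one irreducible representation of $H$. Its image there is a $\mu$-module induced from a character of a subgroup, hence is multiplicity free. Let $e_\xi\in\mK[\mu]$ be the idempotent of a character $\xi$ of $\mu$. Then the non-zero products $e_Oe_\xi$ form a $\Sigma$-stable frame of $\mK[H]$, and they commute with $\mcO_E^\times=\mu\cdot(1+\fp_E)$.
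\end{proof}

\begin{corollary}\label{cor}
One can assign a projective basis to every irreducible representation of $U$, simultaneously for all pairs $(D,E)$, so that:
\begin{enumerate}
\item the lines are mutually orthogonal and $\mcO_E^\times$-stable;
\item the assignment is compatible with twists by characters of $U$ and with automorphisms of $\mC$;
\item for representations of $R_m^\times$, it is compatible with all isomorphisms $(R_m,\mu)\to(R'_m,\mu')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix a frame as in Proposition \ref{key} for one member of each isomorphism class of pairs $(R_m,\mu)$, and transport it to the other members. By $A$-stability the result does not depend on the isomorphism used.

For an irreducible representation $\rho$ of $U$, let $m(\rho)\ge1$ be the least integer such that some twist $\rho\otimes\lambda$ factors through $R_{m(\rho)}^\times$. The frame of $\mK[R_{m(\rho)}^\times]$ splits the space of $\rho\otimes\lambda$, which is the space of $\rho$, into lines. Two choices of $\lambda$ differ by a character of $R_{m(\rho)}^\times$, so by $X$-stability they give the same lines. Now (1) and (2) follow from Proposition \ref{key}. If $\rho$ factors through $R_m^\times$, then $m(\rho)\le m$ and $\lambda$ also factors through $R_m^\times$. So the construction refers only to $(R_m,\mu)$, which gives (3).
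\end{proof}

Let $\mcC(U)$ be the convolution algebra of locally constant functions on $G$ supported on $U$, where $U$ has volume $1$. It is the union of its subalgebras $\mC[R_m^\times]$. For a commutative subalgebra $\mcB\subset\mcC(U)$, a homomorphism $\chi:\mcB\to\mC$ and a representation $V$ of $G$, let $V_\chi$ be the $\chi$-eigenspace of $\mcB$ in $V$. Let $\Xi_V$ be the set of $\chi$ with $V_\chi\ne0$.

\begin{theorem}\label{main}
To every pair $(D,E)$, over any non-archimedean local field $F$, one can attach a commutative subalgebra $\mcB=\mcB(D,E)\subset\mcC(U)$ with the following properties.
\begin{enumerate}
\item For every irreducible representation $V$ of $G$ we have $V=\bigoplus_{\chi\in\Xi_V}V_\chi$, and $\dim V_\chi=1$ for all $\chi\in\Xi_V$.
\item The lines $V_\chi$ are $E^\times$-stable, and orthogonal for every $U$-invariant Hermitian form.
\item Every isomorphism of topological rings $D\to D'$ carrying $E$ to $E'$ carries $\mcB$ to $\mcB':=\mcB(D',E')$. In particular, every continuous automorphism of $F$ extends to an automorphism of $D$ preserving $\mcB$.
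\item Every isomorphism $(R_m,\mu)\to(R_m',\mu')$ carries $\mcB\cap\mC[R_m^\times]$ to $\mcB'\cap\mC[(R'_m)^\times]$, even if $F$ and $F'$ have different characteristics.
\item The algebra $\mcB$ is spanned by $\mQ$-valued functions. It is stable under $g\mapsto g^{-1}$ and under multiplication by characters of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\mcC(U)=\bigoplus_\rho\End(\rho)$, the sum over the irreducible representations of $U$. Let $\mcB$ be the span of the projectors onto the lines of Corollary \ref{cor}. The group $F^\times$ acts on $V$ by scalars and $G/F^\times U$ is cyclic, so $V|_U$ is multiplicity free. This gives (1). Since $E^\times=F^\times\mcO_E^\times$, it also gives (2).

Part (4) is Corollary \ref{cor}(3), and it implies the first assertion of (3). An automorphism $a$ of $F$ extends to $E$. The extension commutes with $\sigma$, as one sees on the residue field. Choose $u\in\mcO_E^\times$ with norm $a(\Pi^n)/\Pi^n$. Then $\Pi\mapsto u\Pi$ extends $a$ to an automorphism of $(D,E)$, which completes the proof of (3).

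By Corollary \ref{cor}(2), $\mcB$ is stable under multiplication by characters and under $\Aut(\mC)$. So each $\mcB\cap\mC[R_m^\times]$ is defined over $\mQ$. Being stable under $*$ and under complex conjugation, $\mcB$ is stable under $g\mapsto g^{-1}$.
\end{proof}

We now compare this with \cite{K2}. Let $F=k((t))$ and $D=\ell((\Pi))$, where $t=\Pi^n$. The division algebra $\mcD:=\ell(\Pi)$ has center $k(t)$ and is ramified exactly at $0$ and $\infty$. For every other place $s$ the order $\ell[\Pi,\Pi^{-1}]$ defines a maximal compact subgroup $K_s\subset\mcD_s^\times$. Let $\Gamma\subset\mcD^\times\subset G$ be the group of elements which are units at $\infty$. Call two elements of $\Gamma$ equivalent if they have the same residue at $\infty$ and the same $K_s$-double coset for all $s\ne0,\infty$. By \cite[Proposition 0.1]{K2} the equivalence classes $\Omega$ are finite, and the algebra of Hecke operators denoted there by $\alpha(\mathcal A)$ is the span of the elements
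$$T_\Omega:=\sum_{\gamma\in\Omega}\gamma$$
of the abstract group ring $\mC[G]$. By \cite[Theorem 0.3]{K2} their joint eigenspaces form a projective basis of each irreducible representation of $G$.

Question 0.4 of \cite{K2} asks whether $\alpha(\mathcal A)$ is invariant under automorphisms of the field. Such an automorphism acts on $G$ only up to conjugation, so we allow all its extensions to $D$. We also ask only that it preserve the projective bases, meaning that $\pi$ and $\pi\circ a$ receive the same lines for every irreducible $\pi$. Even so the answer is negative.

\begin{theorem}\label{neg}
A continuous automorphism $a$ of $k((t))$ extends to an automorphism of $D$ preserving the projective bases of \cite{K2} if and only if $a(t)\in k^\times t$.
\end{theorem}

\begin{proof}
Suppose that $a(t)=ct$ with $c\in k^\times$. Extend $a$ to $\ell$, and put $a(\Pi)=u\Pi$, where $u\in\ell$ has norm $c$. This automorphism preserves $\mcD$, the order $\ell[\Pi,\Pi^{-1}]$ and the place $\infty$, so it permutes the $T_\Omega$.

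Conversely, let $a\in\Aut(D)$ preserve the bases. Then $a(T_\Omega)$ and $T_{\Omega'}$ commute in every irreducible representation. The open normal subgroups of finite index in $G$ have trivial intersection, so these elements commute in $\mC[G]$. Their coefficients are non-negative, and comparison of supports gives $\Omega'a(\Omega)=a(\Omega)\Omega'$. Taking the union over $\Omega'$, we see that $\Gamma$ acts on the finite set $a(\Omega)\Gamma/\Gamma$. So for any $y\in a(\Gamma)$ the group $\Gamma':=\Gamma\cap y\Gamma y^{-1}$ has finite index in $\Gamma$.

The $k(t)$-span of $\Gamma'$ is a division subalgebra $\mcD'\subset\mcD$. Suppose that there is $x\in\mcD\setminus\mcD'$. The elements $1+t^{-j}x$ lie in $\Gamma$ for large $j$, so $1+t^{-i}x=\gamma(1+t^{-j}x)$ for some $i\ne j$ and $\gamma\in\Gamma'$. This contradicts the left linear independence of $1$ and $x$ over $\mcD'$. Thus $\mcD'=\mcD$, and $y$ normalizes $\mcD$. By the Skolem--Noether theorem $y\in F^\times\mcD^\times$. We have shown that
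$$a(\Gamma)\subset F^\times\mcD^\times.$$

Let $\gamma\in\Gamma$ be non-central. Then $a(t^{-1}\gamma)=z\delta$ with $z\in F^\times$ and $\delta\in\mcD$ non-central. Since $1+t^{-1}\gamma\in\Gamma$, we also have $1+z\delta\in F^\times\mcD^\times$. Taking coordinates in a $k(t)$-basis of $\mcD$ which contains $1$ and $\delta$, we get $z\in k(t)$. So $a(t^{-1}\gamma)\in\mcD$. Apply this to $\gamma=\zeta$, $1+\zeta$ and $1+\Pi^{-1}$, where $\zeta$ generates $\ell^\times$. We find that $a(t)$, $a(\zeta)$ and $a(\Pi)$ lie in $\mcD$. The same holds for $a^{-1}$, so $a(\mcD)=\mcD$.

Hence $a$ induces an automorphism of $k(t)$ which permutes the ramified places $0$ and $\infty$. By continuity it fixes $0$, and therefore $a(t)\in k^\times t$.
\end{proof}

It remains to see whether one can dispense with the subfield $E$.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Suppose that $n$ is prime to $p^j+1$ for all $j\ge0$. Then Theorem \ref{main} holds with all references to $E$ and $\mu$ deleted. In particular, $\mcB$ can be made invariant under all automorphisms of $D$.
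\item If $p$ is odd, this condition is necessary. When it fails, the irreducible representations of $R_3^\times$ have no system of projective bases invariant under $\Aut(R_3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a non-trivial character $\psi$ of $\mF_p$.

(1) Replace $A$ by $\Aut(R)$ and $J_i$ by $\fp^i$ in the proof of Proposition \ref{key}, and omit the group $I$ and the last paragraph of that proof. The argument goes through, and so do its consequences, if the second case of the claim never occurs. So let $W\neq0$ be as in the claim, and let $W_1$ be a minimal non-zero $\Delta$-stable subspace. We must show that $W_1$ is isotropic.

Suppose not. Then $\omega$ is non-degenerate on $W_1$, and by \eqref{bal} we can write $\omega=\psi\circ\tr_{k/\mF_p}\circ B$ for a unique $k$-bilinear form $B$ on $W_1$. An element $\delta\in\Delta$ acting trivially on $k$ multiplies $B$ by some $\nu\in\mF_p^\times$. So the set of its eigenvalues on $W_1$ is stable under $z\mapsto\nu/z$.

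If $\delta$ acts trivially on $\ell$, it acts on $\gr^i$ as multiplication by some $c\in\ell^\times$. Its eigenvalues on $W_1$ are conjugates of $c$ over $k$, so $c^{1+q^j}=\nu$ for some $j$. Then $c^{q^{2j}}=c$. Since $n$ is odd, we get successively $c^{q^j}=c$, $c^2=\nu$ and $c\in k$. Thus $\delta$ is a scalar on $W_1$.

Let $\phi\in\Delta$ generate the image of $\Delta$ in $\Aut(\ell)$, let $d$ be its order on $k$, and put $g:=\phi^d|_{W_1}$. Then $g^n$ is a scalar. The operator $g$ commutes with $k$ and $\Delta$, so by Schur's lemma $\mF_p[g]$ is a field. The eigenvalues of $g$ are therefore conjugate over $\mF_p$, and $g^{1+p^j}$ is a scalar for some $j$. By the hypothesis on $n$, $g$ itself is a scalar, and it lies in the fixed field of $\phi$. After multiplying $\phi$ by an element of $k$ of norm $g^{-1}$ we have $\phi^d=1$ on $W_1$, and Galois descent provides a non-zero fixed vector. So $W_1$ is a line. But lines are isotropic, a contradiction.

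(2) Let $R=R_3$ and $N:=1+\fp$. For $b\in\ell^\times$ define a character of the central subgroup $N':=1+\fp^2$ of $N$ by $\theta(1+z\Pi^2)=\psi(\tr_{\ell/\mF_p}(bz))$. Its commutator pairing on $N/N'=\ell$ is
$$\omega(x,y)=\psi\bigl(\tr_{\ell/\mF_p}(b(x\sigma(y)-y\sigma(x)))\bigr),$$
with radical $\ell_0=\{x\mid bx=\sigma(b)\sigma^2(x)\}$. Put $W:=\ell/\ell_0$. We choose $b$ and a group $\Phi\subset\Aut(R)$ fixing $\theta$ so that $W$ has no $\Phi$-stable Lagrangian subgroup.

Let $n$ be even. Then $\ell_0=\mF_{q^2}$ for $b=1$, while $\ell_0=0$ if the norm of $b$ to $\mF_{q^2}$ is not in $k$. Choose $b$ so that $W$ has odd dimension over $\mF_{q^2}$. Let $\Phi$ consist of the conjugations by $\mF_{q^2}^\times\subset\mu$. It acts on $W$ through the $q+1$ elements of norm one, which generate the ring $\mF_{q^2}$. So stable subgroups are $\mF_{q^2}$-subspaces, and none is Lagrangian.

Let $n$ be odd, and let a prime $r$ divide both $n$ and some $p^j+1$. Then $R=\ell[\Pi]/(\Pi^3)$. Take $b=1$, and let $\Phi$ be generated by the automorphism which raises coefficients to the power $p$. If $q=p^f$, its characteristic polynomial on $W=\ell/k$ over $\mF_p$ is $(x^{nf}-1)/(x^f-1)$, by the normal basis theorem. Let $z$ be a root of unity whose order is the $r$-part of $nf$. It is a root of this polynomial, and its multiplicity is a power of $p$, hence odd. Also $z$ and $z^{-1}$ are conjugate over $\mF_p$, since $-1$ is a power of $p$ modulo every power of $r$. For a stable Lagrangian $Y$ the module $W/Y$ would be dual to $Y$, and the multiplicity would be even.

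In both cases $R$ has an automorphism $\epsilon$ which fixes $\mu$ pointwise and sends $\Pi$ to $-\Pi$. It fixes $\theta$ and commutes with $\Phi$. The irreducible representations of $N$ over $\theta$ have dimension $|W|^{1/2}$ and form a torsor under the dual of $\ell_0$, on which $\epsilon$ acts by $-1$. So exactly one of them, say $\eta$, is fixed by $\epsilon$, and it is fixed by $\Phi$. There is a $\Phi$-fixed irreducible representation $\rho$ of $H$ over $\eta$. For even $n$ any irreducible representation over $\eta$ will do, as $\Phi$ is inner. For odd $n$ the stabilizer of $\theta$ in $H$ is $k^\times\times N$, and we induce $1\otimes\eta$ from it.

Suppose that an invariant system exists. Invariance under inner automorphisms implies that $H$ permutes the lines of $\rho$, necessarily transitively. So all $N$-orbits of lines have the same size, a power of $p$ dividing $\dim\rho$. The restriction $\rho|_N$ is a sum of distinct conjugates of $\eta$, whose number is prime to $p$. So the size of an orbit is at most $\dim\eta$, and each orbit spans one of these conjugates. Consider the orbit which spans $\eta$. Its lines have a common stabilizer in $N$, which contains $N'$, is isotropic modulo $N'$, has index $|W|^{1/2}$ and is $\Phi$-stable. This gives a $\Phi$-stable Lagrangian in $W$, a contradiction.
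\end{proof}

The proof of Theorem \ref{main} selects one frame for each isomorphism class of pairs $(R_m,\mu)$. We do not claim that $\mcB$ is unique, and we have no closed formula for its generators.

\begin{question}
Can $\mcB$ be chosen to have explicit generators similar to the $T_\Omega$? What is the exact condition in Theorem \ref{sharp} when $p=2$?
\end{question}

\begin{remark}
The projective bases of \cite{K2} first appeared in \cite{K1}, where Kazhdan raised the problems of finding a local construction and of treating fields of characteristic zero. For $n=2$ it is classical that $V|_{E^\times}$ is multiplicity free, so Theorem \ref{main} is of interest for $n\ge3$.

The use of the centralizers $Z_i$ is the Gelfand--Tsetlin method; see \cite{OV}, and \cite{P} for solvable groups. Refining the congruence filtration to one with cyclic quotients would give a projective basis at once, but such a refinement is in general not preserved even by $\mu$. In positive characteristic Lemma \ref{count} follows from the theorem of Isaacs \cite{I} on character degrees of algebra groups; see also \cite{H} and \cite{B}. Boyarchenko \cite{B}, following an idea of Drinfeld, splits an irreducible representation of an algebra group canonically into Heisenberg representations. What is added here is the invariant splitting of the Heisenberg pieces, which rests on Lemma \ref{line}. Lemma \ref{tame} adapts the usual proof that supersolvable groups are monomial. Symplectic modules without stable Lagrangians, used in Theorem \ref{sharp}, are a familiar obstruction in the work of Dade and Isaacs on monomial characters.
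\end{remark}

\end{document}
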